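\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Fbar}{\overline{\mathbb F}_q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Chebotarev Density Theorem\\ over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

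\begin{document}
\maketitle

\begin{abstract}
Asvin G, Yifan Wei and John Yin proved that, under a resolution hypothesis, the $p$-adic densities of points with prescribed inertia group and Frobenius coset in a Galois cover obey a functional equation. We give a short proof of their theorem. It computes each density in closed form and uses only one of the resolutions that they assume.

The key observation is that this resolution forces the inertia group to be cyclic of order prime to $p$. By Kummer theory, prescribing the inertia group is then a congruence condition on orders of contact with the boundary, and the density is obtained by summing geometric series. No M\"obius inversion over admissible pairs is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Choose the coefficients of a degree $n$ polynomial $h(z)$ independently and uniformly from $\mathbb Z_p$. With probability one, $\mathbb Q_p[z]/(h)$ is a product of fields. Their residue degrees $f_i$ and ramification indices $e_i$ make up the \emph{factorization type} $s=(f_1^{e_1}\cdots f_r^{e_r})$ of $h$. Write $\rho(n,s;p)$ for the probability of the type $s$. For quadratic polynomials the values are as follows.
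\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$\rho(2,(11);p)=\frac12$ & $\rho(2,(2);p)=\frac{p^2-p+1}{2(p^2+p+1)}$ & $\rho(2,(1^2);p)=\frac{p}{p^2+p+1}$\\
\hline
\end{tabular}
\end{center}
None of them changes when $p$ is replaced by $p^{-1}$. Bhargava, Cremona, Fisher and Gajovi\'c \cite[Conjecture 1.2]{BCFG} predicted that this always happens.

\begin{conjecture}\label{conj}
For all $n$ and $s$, the probability $\rho(n,s;p)$ is a rational function of $p$ that is invariant under $p\mapsto p^{-1}$.
\end{conjecture}

They proved the analogous statement for the number of roots in $\mathbb Q_p$, and Caruso \cite{Caruso} studied the roots in extensions of $\mathbb Q_p$. For tame types, rationality is due to Del Corso and Dvornicich \cite{DD} and to Yin \cite{Yin}, and the symmetry to G, Wei and Yin \cite{GWY}. The latter authors also report a proof at all primes by a method special to polynomials \cite[Remark 1.6]{GWY}.

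The tame symmetry is deduced in \cite{GWY} from a theorem on general Galois covers, which is a local analogue of Chebotarev's. Over a finite field, a point on the base of an \'etale Galois cover determines a Frobenius class, and Chebotarev's theorem says how often each class occurs. Over a $p$-adic field, a point determines an inertia group together with a Frobenius coset, and one asks for the measure of the set on which these are prescribed. In this paper we reprove the general theorem by computing that measure directly.

\subsection{Our Main Results}

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. Let $f:X\to Y$ be a generically finite Galois map, with group $G$, between smooth proper varieties of relative dimension $n$ over $\cO_K$. Let $V\subset X$ be the preimage of the largest open set over which $f$ is finite \'etale.

An \emph{admissible pair} is a pair $\tau=(H,gH)$ in which $H$ is a subgroup of $G$ and $g\in G$ normalizes $H$. Its inverse is $\tau^{-1}=(H,g^{-1}H)$. For a finite extension $L/K$ with residue field $\mathbb F_{q^m}$, let $\rho_{f,\tau}(L)$ be the measure of the set of points of $Y(L)$ that have a lift to $V$ with inertia group $H$ and Frobenius coset $gH$. A \emph{palindromic form of weight $n$} is a function of $m\ge1$ of a particular shape, whose natural extension to $\mathbb Z$ satisfies $\rho(-m)=q^{-mn}\rho(m)$. These notions come from \cite{GWY} and are made precise in \S\ref{sec:prelim}.

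\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\tau=(H,gH)$ be an admissible pair. Suppose that $X/H$ has a $g$-equivariant resolution $W$, smooth over $\cO_K$ and unchanged over $V/H$, in which the complement of $V/H$ becomes a relative simple normal crossings divisor after an unramified extension.

Then $\rho_{f,\tau}(L)$ is a rational number that depends on $L$ only through $m$, and $\rho_{f,\tau}+\rho_{f,\tau^{-1}}$ is a palindromic form of weight $n$. Moreover, $\rho_{f,\tau}=0$ unless $H$ is cyclic of order prime to $p$.
\end{thm}

This contains the main theorem of \cite{GWY} (Theorems 1.3 and 3.10 there), which assumes such a resolution for every admissible pair $(H',g'H')$ with $H'\subset H$ and $g'\in gH$.

The only earlier proof we know of is the original one. It integrates the Jacobian of $W\to Y$ over all rational points of a twist of $W$. The result mixes the densities of all the pairs $(H',g'H')$, and these are separated by M\"obius inversion in the incidence algebra of a poset. In addition, the twisted Frobenius permutes the boundary components through a point, in a way that varies with $m$. This leads to local integrals of norms from unramified extensions, and to formulas that depend on the congruence class of $m$.

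We avoid both of these steps. We integrate only over the points whose inertia group is all of $H$, and this gives the single density $\rho_{f,\tau}$. These points are cut out by a congruence (Lemma \ref{lem:inertia}). A preliminary blow-up (Lemma \ref{lem:strict}) ensures that the components through a point are never permuted. Each local integral is then a product of geometric series, and we arrive at one formula for all $m$:
\begin{equation}\label{eq:intro}
\rho_{f,\tau}(L)=\sum_{Z} r_Z(q^m)\cdot\bigl|\{x\in Z(\Fbar):F^mx=gx\}\bigr|.
\end{equation}
Here $F$ is the $q$-power Frobenius, $Z$ runs over finitely many smooth proper varieties over $\mathbb F_q$, and the $r_Z$ are explicit rational functions with $r_Z(T^{-1})=T^{\dim Z-n}r_Z(T)$. Poincar\'e duality gives the functional equation term by term.

\begin{remark}[Sources of the ideas]
Integration over a twist of $W$ and the use of Lemma \ref{lem:counts} are taken from \cite{GWY}. The method of expanding a $p$-adic integral over closed strata and applying Poincar\'e duality is due to Denef and Meuser \cite{DM}. Voll \cite{Voll} combined it with reciprocity laws, of which Lemma \ref{lem:eta} is a very simple case, and Wood and Yasuda \cite{WY} applied it to mass formulas. Lemma \ref{lem:inertia} is in the spirit of Beckmann's description of inertia in specializations of covers of the line \cite{Beckmann}. That Abhyankar's lemma excludes wild inertia along a horizontal normal crossings divisor is classical; see \cite{Yamaguchi} for a recent use. The blow-up is the usual barycentric subdivision, as in \cite[\S7]{deJong}. No result of \cite{GWY} is assumed below.
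\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the definitions and recalls standard facts. The proof of Theorem \ref{thm:intro} occupies \S\ref{sec:main}. In \S\ref{sec:poly} we return to polynomials, recover the table above for odd $p$, and show that the resolution hypothesis always fails for wild types. We do not revisit the deduction of the tame case of Conjecture \ref{conj} given in \cite[\S4]{GWY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry over $p$-adic rings}

Throughout, $L\subset\overline K$ is a finite extension of $K$, possibly ramified, with uniformizer $\pi_L$ and residue field $\cO_L/\mathfrak m_L=\mathbb F_{q^m}$. Its maximal unramified extension $L^\ur$ has ring of integers $\cO_L^\ur$ and Frobenius automorphism $\sigma_L$. We normalize $v_L(\pi_L)=1$ and $|\pi_L|=q^{-m}$. We put $R=\cO_K^\ur$, so that $\sigma_L$ acts on $R$ as $\sigma_K^m$. The symbol $\cI(\,\cdot\,)$ is $1$ if the enclosed condition holds and $0$ otherwise.

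We use Abhyankar's lemma in the following form.

\begin{thm}[{\cite[Exp.~XIII, Proposition 5.2]{SGA1}}]\label{thm:abhyankar}
Let $S$ be a strictly henselian regular local ring of residue characteristic $p$. Let $t_1,\dots,t_r$ be part of a regular system of parameters, with each $S/(t_i)$ of characteristic zero. Every finite \'etale cover of $\Spec S[1/(t_1\cdots t_r)]$ becomes trivial after adjoining $M$-th roots of $t_1,\dots,t_r$, for some $M$ prime to $p$.
\end{thm}

The reference requires the cover to be tame at the generic point of each divisor $t_i=0$. Here this is automatic, because those points have characteristic zero.

\subsection{$p$-adic integration}

Let $W$ be a smooth $\cO_L$-scheme of finite type and relative dimension $n$. The set $W(\cO_L)$ is the disjoint union of the residue discs of the points $x\in W(\mathbb F_{q^m})$. Any system of local coordinates at $x$ identifies its disc with $\mathfrak m_L^n$, and identifies the \emph{canonical measure} $\mu_W$ with the Haar measure of mass $1$. Thus $\mu_W(W(\cO_L))=|W(\mathbb F_{q^m})|$, which is the normalization of \cite{GWY}.

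Let $\psi:W\to Y$ be a morphism between two such schemes. Its Jacobian is locally defined up to a unit, so $|\Jac\psi|$ is a function on $W(\cO_L)$. Suppose that this function has no zero on an open set $\Omega$, and that $\Omega\to\psi(\Omega)$ is $d$-to-one. Then $\psi(\Omega)$ is open and
\begin{equation}\label{eq:change}
d\cdot\mu_Y(\psi(\Omega))=\int_\Omega|\Jac\psi|\,d\mu_W .
\end{equation}
To see this, cut $\Omega$ into countably many balls on which $\psi$ is an analytic open embedding, and change variables on each \cite[\S7.4]{Igusa}.

\subsection{Palindromic forms}

A \emph{Weil number} is an algebraic integer whose complex conjugates all have absolute value $q^{i/2}$, for one integer $i\geq0$.

\begin{definition}[Palindromic forms]
Let $\cE$ be the $\overline{\mathbb Q}$-algebra of functions of $m\ge1$ generated by $\alpha^m$, for Weil numbers $\alpha$, and by
\[
\frac{q^{mk}-q^m}{q^{mk}-1}=1-\frac1{1+q^m+\dots+q^{m(k-1)}}\qquad(k\ge2).
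\]
Using the right-hand side, any expression in these generators makes sense for all $m\in\mathbb Z$. A \emph{palindromic form of weight $n$} is a $\mathbb Q$-valued $\rho\in\cE$ whose extension satisfies $\rho(-m)=q^{-mn}\rho(m)$.
\end{definition}

The extension does not depend on the expression. Indeed, after clearing denominators, this says that a finite sum $\sum c_\alpha\alpha^m$ vanishing for all $m\geq1$ has zero coefficients, which follows from Vandermonde's determinant.

We need two families of functions in $\cE$.

\begin{lemma}\label{lem:counts}
Let $Z/\mathbb F_q$ be smooth and proper of pure dimension $d$, not necessarily connected, and let $g$ be an automorphism of $Z$ of finite order. Then
\[
\nu_{Z,g}(m)=\bigl|\{x\in Z(\Fbar):F^mx=gx\}\bigr|
\]
belongs to $\cE$, and $\nu_{Z,g}(-m)=q^{-md}\,\nu_{Z,g^{-1}}(m)$.
\end{lemma}

\begin{proof}
Fix a prime $\ell\ne p$. The operators $g^*$ and $F^*$ on $H^i(Z_{\Fbar},\overline{\mathbb Q}_\ell)$ commute, so they can be made triangular together. Let $\Lambda_i$ be the multiset of pairs $(\lambda,\alpha)$ of corresponding diagonal entries. Each $\lambda$ is a root of unity, and each $\alpha$ is a Weil number \cite[\S3.3]{Deligne}. The fixed points of $g^{-1}F^m$ are simple because its differential vanishes, so the Lefschetz formula gives
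\[
\nu_{Z,g}(m)=\sum_i(-1)^i\sum_{(\lambda,\alpha)\in\Lambda_i}\lambda^{-1}\alpha^m .
\]
By Poincar\'e duality, $(\lambda,\alpha)\mapsto(\lambda^{-1},q^d/\alpha)$ carries $\Lambda_i$ onto $\Lambda_{2d-i}$. Making this substitution in the sum for $\nu_{Z,g}(-m)$ gives the identity.
\end{proof}

For integers $N,b\geq1$ and a class $a\in\mathbb Z/N$, put
\begin{equation}\label{eq:eta}
\eta_{a,b}(T)=-\cI(a=0)+(T-1)\sum_{\substack{v\ge1\\ v\equiv a\bmod N}}T^{-bv}.
\end{equation}

\begin{lemma}\label{lem:eta}
The series $\eta_{a,b}$ is a rational function over $\mathbb Q$, the function $m\mapsto\eta_{a,b}(q^m)$ belongs to $\cE$, and
\[
\eta_{a,b}(T^{-1})=T^{-1}\eta_{-a,b}(T).
\]
\end{lemma}

\begin{proof}
Summing the geometric series gives
\[
\eta_{0,b}(T)=\frac{T-T^{bN}}{T^{bN}-1},\qquad
\eta_{a,b}(T)=\frac{(T-1)\,T^{b(N-a)}}{T^{bN}-1}\quad(0<a<N).
\]
Each is a polynomial divided by $1+T+\dots+T^{bN-1}$. For the identity, replace $T$ by $T^{-1}$ and multiply numerator and denominator by $-T^{bN}$.
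\end{proof}

\subsection{Generically finite Galois maps}

From now on, $X$ and $Y$ are smooth, proper and geometrically connected of relative dimension $n$ over $\cO_K$. Given $f:X\to Y$, let $U\subset Y$ be the largest open set over which $f$ is finite \'etale, and let $V=f^{-1}(U)$. We assume that $f$ is \emph{generically finite and Galois with group $G$}. This means that $U$ meets the special fiber, the finite group $G$ acts on $X$ over $Y$, and $V\to U$ is a $G$-torsor.

\begin{definition}[Splitting densities]
Let $Q\in V(\overline K)$ lie over a point of $U(L)$. Each $\gamma\in\Gal(\overline K/L)$ sends $Q$ to $h_\gamma Q$ for a unique $h_\gamma\in G$. As $\gamma$ runs over $\Gal(\overline K/L^\ur)$, the $h_\gamma$ form the \emph{inertia group} $I_Q$. As $\gamma$ runs over the lifts of $\sigma_L$, they form the \emph{Frobenius coset} $\sigma_Q$. The pair $\tau_Q=(I_Q,\sigma_Q)$ is admissible, and we set
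\[
U_{f,\tau}(L)=\{P\in U(L):\tau_Q=\tau\text{ for some $Q$ over $P$}\},\qquad
\rho_{f,\tau}(L)=\mu_Y(U_{f,\tau}(L)).
\]
\end{definition}

For $\lambda\in G$ we have $\tau_{\lambda Q}=\lambda\tau_Q\lambda^{-1}$. So $U_{f,\tau}(L)$ and $U_{f,\tau'}(L)$ coincide when $\tau$ and $\tau'$ are conjugate, and are disjoint when they are not. Let $G_\tau$ be the stabilizer of $\tau=(H,gH)$ under conjugation. It contains $H$ and equals $G_{\tau^{-1}}$. Over each point of $U_{f,\tau}(L)$, the points $Q$ with $\tau_Q=\tau$ form one free $G_\tau$-orbit.

\subsection{Galois twists}

Let $W$ be smooth and proper over $\cO_K$, with an automorphism $g$ of finite order. Over any sufficiently large finite unramified extension of $\cO_L$, the map $g^{-1}\sigma_L$ is a Galois descent datum on $W$. Descending gives a smooth $\cO_L$-scheme $W^g$ with
\[
W^g(\cO_L)=\{w\in W(\cO_L^\ur):\sigma_Lw=gw\},\qquad
W^g(\mathbb F_{q^m})=\{x\in W(\Fbar):F^mx=gx\}.
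\]
Divisors stable under $g^{-1}\sigma_L$ descend to $W^g$, and so do $g$-invariant morphisms $W\to Y$. If $W$ is not projective, we descend only the union of the stable affine open sets. This loses none of the displayed points: when $F^mx=gx$, the translates of an affine neighborhood of $x$ intersect in a stable one.

\section{On the palindromicity of the splitting densities}\label{sec:main}

We fix an admissible pair $\tau=(H,gH)$ and put $N=|H|$. Since $g$ normalizes $H$, it acts on $X/H$ and on the open subset $V/H$.

\begin{definition}[Geometric sncd]
Let $W$ be smooth of relative dimension $n$ over $\cO_K$, and let $E\subset W$ be a reduced divisor. Denote the irreducible components of $E_R$ by $D_j$, $j\in\cJ$. For $J\subset\cJ$ put $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=W_R$. We call $E$ a \emph{geometric simple normal crossings divisor} (sncd) if every nonempty $D_J$ is smooth over $R$ of pure relative dimension $n-|J|$.
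\end{definition}

In that case, local equations $t_j$ of the components through a point are part of a system of local coordinates there. Our only assumption is the following, which is \cite[Hypothesis 3.3]{GWY} for the single quotient $X/H$.

\begin{hypothesis}\label{hyp}
There are a smooth $\cO_K$-variety $W$, an automorphism $g$ of $W$, and a proper birational $g$-equivariant map $W\to X/H$ that is an isomorphism over $V/H$, such that $E=W\setminus(V/H)$ is a geometric sncd.
\end{hypothesis}

We assume it for the rest of this section. Then $W$ is proper, and $g$ has finite order on $W$ because it does on a dense open set. The composite $\psi:W\to X/H\to Y$ is $g$-invariant and \'etale outside $E$.

Let $\Gamma$ be the group of automorphisms of $W_R$ generated by $g$ and $\sigma_K$. It permutes the $D_j$, and so acts on $\cJ$. We call $E$ \emph{strict} if distinct components in the same $\Gamma$-orbit are disjoint.

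\begin{lemma}\label{lem:strict}
The resolution $W$ can be chosen so that $E$ is strict.
\end{lemma}

\begin{proof}
For $r=n,n-1,\dots,2$ in turn, blow up the locus $C_r$ where $r$ of the proper transforms of the original $D_j$ meet. We claim that when step $r$ begins, the variety is smooth, the total boundary is a geometric sncd, and no $r+1$ of these proper transforms meet. This is true for $r=n$.

Granting it for $r$, the locus $C_r$ is a disjoint union of $r$-fold intersections, hence smooth. It is $\Gamma$-stable, so the blow-up is defined over $\cO_K$ and $g$ lifts to it. In coordinates adapted to the boundary, $C_r$ is given by $t_1=\dots=t_r=0$. Up to renumbering, a chart of the blow-up has coordinates
\[
t_1,\ t_2/t_1,\ \dots,\ t_r/t_1,\ t_{r+1},\ \dots,\ t_n .
\]
The boundary is again a union of coordinate hyperplanes, and the proper transform of $t_1=0$ misses the chart. This gives the claim for $r-1$.

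At the end, the transforms of the original components are pairwise disjoint. So are the components created in any one step, since they lie over distinct connected components of $C_r$. Each of these families is preserved by $\Gamma$.
\end{proof}

We fix such a $W$. By properness, a point $w\in(V/H)(L^\ur)$ extends to an $\cO_L^\ur$-point of $W$, with a reduction $\overline w\in W(\Fbar)$. Its \emph{order of contact} with $D_j$ is $v_j(w)=v_L(t_j(w))$, where $t_j$ is an equation of $D_j$ near $\overline w$. This is a nonnegative integer, and it is positive exactly when $\overline w\in D_j$. We call $w$ \emph{totally ramified} if the fiber of the $H$-torsor $V\to V/H$ over $w$ is connected, that is, if $\Gal(\overline K/L^\ur)$ permutes its geometric points transitively.

\begin{lemma}\label{lem:inertia}
There is a set $A\subset(\mathbb Z/N)^{\cJ}$, independent of $L$ and stable under $\Gamma$ and under $a\mapsto-a$, such that
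\[
w\text{ is totally ramified}\iff (v_j(w)\bmod N)_{j\in\cJ}\in A .
\]
One can take $A=\emptyset$ unless $H$ is cyclic of order prime to $p$.
\end{lemma}

\begin{proof}
The $\cO_L^\ur$-point $w$ factors through the strict henselization of $W_R$ at $\overline w$. Theorem \ref{thm:abhyankar} applies to this ring, since the $D_j$ are flat over $R$. So the fiber over $w$ is split by $M$-th roots of the $t_j(w)$, for some $M$ prime to $p$. These roots lie in $L^\ur(\pi_L^{1/M})$, which is cyclic of degree $M$ over $L^\ur$. If the fiber is connected, then $H$ is a quotient of $\mathbb Z/M$. Hence $A=\emptyset$ works unless $H$ is cyclic and $p\nmid N$, which we now assume.

The schemes $V_R$ and $W_R$ are integral, and $R$ contains the $N$-th roots of unity. By Kummer theory, the function field of $V_R$ is obtained by adjoining an $N$-th root of a rational function $u$ on $W_R$. Let $c_j$ be the order of $u$ along $D_j$, and put
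\[
A=\Bigl\{a\in(\mathbb Z/N)^\cJ:\ \sum_jc_ja_j\text{ is prime to }N\Bigr\}.
\]
Clearly $A=-A$. Every $\gamma\in\Gamma$ lifts to $V_R$, so $\gamma^*u$ and $u$ generate the same group modulo $N$-th powers. Thus $\gamma$ multiplies the vector $(c_j \bmod N)_j$ by a unit, and $A$ is $\Gamma$-stable.

The cover is \'etale outside $E$, so the order of $u$ along every other prime divisor is a multiple of $N$. The local ring $\cO$ of $W_R$ at $\overline w$ is factorial. After dividing $u$ by an $N$-th power, we may therefore write $u=\epsilon\prod_jt_j^{c_j}$ with $\epsilon\in\cO^\times$. Over the normal scheme $\Spec\cO[1/\prod_j t_j]$, the covers $V_R$ and $z^N=u$ are both finite \'etale and have the same generic fiber, so they are isomorphic.

The fiber over $w$ is thus $z^N=u(w)$. Units of $\cO_L^\ur$ are $N$-th powers, so this fiber is connected exactly when $v_L(u(w))=\sum_jc_jv_j(w)$ is prime to $N$.
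\end{proof}

We can now compute the density. Since $\psi$ is \'etale outside $E$, the divisor of its Jacobian on $W_R$ is $\sum_j(b_j-1)D_j$ for some integers $b_j\ge1$. For $J\subset\cJ$, let $A_J$ be the set of $a\in A$ with $a_j=0$ for all $j\notin J$, and put
\[
r_J(T)=\frac1{[G_\tau:H]}\sum_{a\in A_J}\ \prod_{j\in J}\eta_{a_j,b_j}(T).
\]

\begin{thm}\label{thm:formula}
For every finite extension $L/K$ with residue field $\mathbb F_{q^m}$,
\[
\rho_{f,\tau}(L)=\sum_{J\subset\cJ}r_J(q^m)\cdot\bigl|\{x\in D_J(\Fbar):F^mx=gx\}\bigr| .
\]
If $A$ is empty, then so is $U_{f,\tau}(L)$.
\end{thm}

\begin{proof}
Let $\Omega\subset W^g(\cO_L)$ be the set of totally ramified $w\in(V/H)(L^\ur)$ with $\sigma_Lw=gw$. By Lemma \ref{lem:inertia} it is open, and it is empty if $A$ is. Since $\psi$ is $g$-invariant, it maps $\Omega$ into $U(L)$.

Let $Q\in V(\overline K)$ lie over a point of $U(L)$, and let $w$ be its image in $V/H$. The equality $I_Q=H$ says that the orbit of $Q$ under $\Gal(\overline K/L^\ur)$ is $HQ$. In other words, it says that $w$ is defined over $L^\ur$ and is totally ramified. When this holds, $\sigma_Q=gH$ says that $\sigma_Lw=gw$. Hence $\tau_Q=\tau$ if and only if $w\in\Omega$. It follows that $\psi$ maps $\Omega$ onto $U_{f,\tau}(L)$, with all fibers of size $[G_\tau:H]$. By \eqref{eq:change},
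\begin{equation}\label{eq:integral}
[G_\tau:H]\,\rho_{f,\tau}(L)=\int_\Omega|\Jac\psi|\,d\mu_{W^g}
=\int_\Omega\ \prod_{j\in\cJ}q^{-m(b_j-1)v_j}\,d\mu_{W^g}.
\end{equation}

Consider the residue disc of a point $x\in W^g(\mathbb F_{q^m})$. The element $g^{-1}\sigma_K^m$ of $\Gamma$ fixes $x$. Since $E$ is strict, it preserves every $D_j$ through $x$. These components therefore descend to $W^g$, and their equations are part of a coordinate system identifying the disc with $\mathfrak m_L^n$. The points where one of these equations vanishes form a null set. So the $v_j$ are independent random variables on the disc. If $x\notin D_j$, then $v_j=0$. If $x\in D_j$, then $v_j$ takes each value $v\ge1$ with probability $(q^m-1)q^{-mv}$.

Fix $a\in A$. By \eqref{eq:eta}, the part of the disc where $v_j\equiv a_j\pmod N$ for all $j$ contributes
\[
\prod_{j\in\cJ}\Bigl(\cI(a_j=0)+\cI(x\in D_j)\,\eta_{a_j,b_j}(q^m)\Bigr)
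=\sum_{J\subset\cJ}\cI(a\in A_J)\,\cI(x\in D_J)\prod_{j\in J}\eta_{a_j,b_j}(q^m)
\]
to the integral \eqref{eq:integral}. By Lemma \ref{lem:inertia}, these parts partition $\Omega$ as $x$ and $a$ vary. Summing over $x$ and $a$ gives the formula.
\end{proof}

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a generically finite Galois map between smooth proper varieties of relative dimension $n$ over $\cO_K$. Let $\tau=(H,gH)$ be an admissible pair satisfying Hypothesis \ref{hyp}. Then $\rho_{f,\tau}(L)$ is rational and depends on $L$ only through $m$. As a function of $m$ it belongs to $\cE$, and
\begin{equation}\label{eq:duality}
\rho_{f,\tau}(-m)=q^{-mn}\rho_{f,\tau^{-1}}(m).
\end{equation}
In particular, $\rho_{f,\tau}+\rho_{f,\tau^{-1}}$ is a palindromic form of weight $n$. The set $U_{f,\tau}(L)$ is empty unless $H$ is cyclic of order prime to $p$.
\end{thm}

\begin{proof}
The set $A$ and the divisor of the Jacobian are $\Gamma$-stable, so $r_J$ depends only on the $\Gamma$-orbit $[J]$ of $J$. The intersections belonging to one orbit are pairwise disjoint. Indeed, if $\gamma J\ne J$, then $\gamma j\neq j$ for some $j\in J$, and $D_J\cap D_{\gamma J}\subset D_j\cap D_{\gamma j}=\emptyset$.

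Their union is $\Gamma$-stable. Its special fiber therefore descends to a smooth proper variety $Z_{[J]}$ over $\mathbb F_q$, empty or of pure dimension $n-|J|$, on which $g$ acts. Theorem \ref{thm:formula} now takes the form announced in \eqref{eq:intro}:
\[
\rho_{f,\tau}(L)=\sum_{[J]}r_J(q^m)\,\nu_{Z_{[J]},g}(m).
\]
This is rational and depends only on $m$. It belongs to $\cE$ by Lemmas \ref{lem:counts} and \ref{lem:eta}.

The same $W$, $\Gamma$, $A$ and $G_\tau$ serve for $\tau^{-1}$, so $\rho_{f,\tau^{-1}}$ is given by the same sum with $g^{-1}$ in place of $g$. Since $A_J=-A_J$, Lemmas \ref{lem:eta} and \ref{lem:counts} give
\[
r_J(q^{-m})=q^{-m|J|}\,r_J(q^m),\qquad
\nu_{Z_{[J]},g}(-m)=q^{-m(n-|J|)}\,\nu_{Z_{[J]},g^{-1}}(m).
\]
Multiplying these and summing over $[J]$ proves \eqref{eq:duality}. Adding \eqref{eq:duality} for $\tau$ and for $\tau^{-1}$ shows that $\rho_{f,\tau}+\rho_{f,\tau^{-1}}$ has weight $n$. The last assertion follows from the last assertions of Lemma \ref{lem:inertia} and Theorem \ref{thm:formula}.
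\end{proof}

\begin{remark}
Abhyankar's lemma served only to discard pairs that never occur. It is not needed when $p\nmid|H|$, since a quotient of $\Gal(\overline K/L^\ur)$ of order prime to $p$ is always cyclic.
\end{remark}

\section{On the density of polynomials with a given factorization type}\label{sec:poly}

Polynomials of degree $n$ correspond to the map $f:(\mathbb P^1)^n\to\mathbb P^n$ from roots to coefficients, with $G=S_n$. The probability that a polynomial over $\cO_L$ has pair $\tau$ is $\rho_{f,\tau}(L)/|\mathbb P^n(\mathbb F_{q^m})|$.

\begin{example}[Quadratic polynomials]
Let $n=2$, let $p$ be odd, and write $T=q^m$. For $H=1$, take $W=(\mathbb P^1)^2$. The boundary is the diagonal, which has $T+1$ points, and $b=2$. Here $N=1$ and $\eta_{0,2}=-T/(T+1)$. The twist $W^g$ has $(T+1)^2$ points if $g=1$, and $T^2+1$ points if $g$ is the transposition. Theorem \ref{thm:formula} gives the split and inert densities
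\[
\tfrac12\bigl((T+1)^2-T\bigr)\qquad\text{and}\qquad\tfrac12\bigl(T^2+1-T\bigr).
\]
For $H=S_2$, take $W=\mathbb P^2$. The boundary is the discriminant conic, which has $T+1$ points, and $b=1$. Now $N=2$, $A=\{1\}$ and $\eta_{1,1}=T/(T+1)$, so the ramified density is $T$. Dividing the three densities by $T^2+T+1$ recovers the table in the introduction.
\end{example}

Theorem \ref{thm:main} also shows that the resolution hypothesis cannot reach the wild case of Conjecture \ref{conj}.

\begin{corollary}
Let $h\in L[z]$ be squarefree of degree $n$, and suppose that $p$ divides one of the ramification indices in its factorization type. Then Hypothesis \ref{hyp} fails for the admissible pair attached to any ordering of the roots of $h$.
\end{corollary}

\begin{proof}
Let $\tau=(H,gH)$ be this pair. Then $H$ is the inertia group of the splitting field of $h$, so $p$ divides $|H|$. On the other hand, $U_{f,\tau}(L)$ contains the point defined by $h$. By the last assertion of Theorem \ref{thm:main}, the hypothesis cannot hold.
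\end{proof}

\end{document}
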